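\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\set}[1]{\mathcal{#1}}
\renewcommand{\b}[1]{\mathbf{#1}}
\newcommand{\step}[2]{\stackrel{\textnormal{#1}}{#2}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{One Code for Both Modes: A Short Proof for Slepian-Wolf Broadcasting with Helper Base-Stations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Timo and Wigger determined when a memoryless source can be broadcast losslessly to receivers that have side information and rate-limited helpers. A helper observes either the channel codeword through a quantiser (Mode~1) or a sequence correlated with the source (Mode~2). We give a short, self-contained proof of both characterisations, for any number of receivers and any bandwidth expansion factor. One random code serves both modes, and one union bound controls its error. No list decoding, typical sets, or covering, Markov or matching lemmas are needed. The two converses also share one inequality, and the list-decoding result on which the original proof rests follows as a by-product.
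\end{abstract}

\section{Introduction \& Main Results}

\IEEEPARstart{A}{base-station} (BS) broadcasts a source to several receivers. Each receiver knows something about the source already, and has a noiseless link from a helper BS of its own. Timo and Wigger~\cite{TW} found the limits of this model in two cases.
\begin{itemize}
\item \emph{Mode 1:} Each helper sees a symbol-by-symbol function of the transmitted codeword.
\item \emph{Mode 2:} Each helper sees a memoryless sequence correlated with the source.
\end{itemize}
Their proof first solves a list-decoding problem. It then designs a different helper code for each mode, and analyses each one conditionally on the receiver's random list.

We instead analyse a single code. Every source sequence gets an independent random codeword. The helper selects a description of its observation and sends a hash of it. The receiver outputs the source sequence from the best-scoring (sequence, description) pair that fits the hash. The scores are normalised so that the wrong pairs have expected total score at most one, which reduces the error analysis to the single display~\eqref{Eqn:Union}. The mode matters only at the end, when the law of large numbers is applied.

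Sections~\ref{Sec:Prelim} and~\ref{Sec:Limits} give the model, the two theorems and the related work. Sections~\ref{Sec:OneShot} and~\ref{Sec:Proof:Lem} state and prove the error bound. Sections~\ref{Sec:M1:Con} to~\ref{Sec:M2:Ach} prove the theorems. We assume only elementary probability, the basic entropy inequalities (including Fano's), and Carath\'eodory's theorem.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Notation}

Alphabets are finite and written in calligraphic type, blocks are written in boldface, and logarithms are binary. We write $X^{i}=(X_1,\ldots,X_i)$, and $A\leftrightarrow V\leftrightarrow X$ denotes a Markov chain. Subscripts on probability mass functions (pmfs) are dropped when the arguments identify them. For example, $P(A|V)$ is the random variable $P_{A|V}(A|V)$.

\subsection{Source and Channel Setup}

Fix a rational bandwidth expansion factor $\kappa>0$, and consider blocklengths $n$ for which $m:=\kappa n$ is an integer. The source and side information $(\b X,\b Y_1,\ldots,\b Y_K)$ are $n$ independent and identically distributed (iid) copies of $(X,Y_1,\ldots,Y_K)$. The main BS sends $\b W=f(\b X)\in\set W^m$ through a memoryless channel $T(u_1,\ldots,u_K|w)$, and receiver $k$ gets the output block $\b U_k$.

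\subsection{Base-Station Cooperation}

Helper $k$ has rate $R_k\ge0$. It observes a block $\b V_k$ and sends
\begin{equation*}
M_k=f_k(\b V_k)\in\{1,\ldots,B_k\},\qquad B_k:=\lfloor 2^{nR_k}\rfloor,
\end{equation*}
to receiver $k$, which outputs $\hat{\b X}_k=g_k(\b U_k,\b Y_k,M_k)$. A \emph{code} consists of the deterministic maps $f$, $f_k$ and $g_k$.

In Mode~1, a map $\phi_k:\set W\to\set V_k$ is given and $V_{k,j}=\phi_k(W_j)$ for $j=1,\ldots,m$. In Mode~2, the blocks $\b V_k$ are emitted with the source and side information, as $n$ iid copies of $(X,Y_1,\ldots,Y_K,V_1,\ldots,V_K)$.

\begin{definition}
Reliable broadcasting is \emph{achievable} if there are codes with $\max_k\Pr[\hat{\b X}_k\ne\b X]\to0$ as $n\to\infty$.
\end{definition}

\section{The Limits of BS Cooperation}\label{Sec:Limits}

The following are Theorems~1 and~2 of~\cite{TW}. In both, $(W,U_1,\ldots,U_K)\sim P_W T$.

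\subsection{Mode 1}

\begin{theorem}\label{Thm:M1}
Reliable broadcasting is achievable in Mode~1 if some pmf $P_W$ satisfies
\begin{equation}\label{Eqn:M1}
H(X|Y_k)<\kappa I(W;U_k)+\min\{R_k,\ \kappa I(W;V_k|U_k)\},\quad\forall\,k,
\end{equation}
where $V_k=\phi_k(W)$. Conversely, achievability implies that some $P_W$ satisfies~\eqref{Eqn:M1} with non-strict inequalities.
\end{theorem}

\subsection{Mode 2}

\begin{theorem}\label{Thm:M2}
Reliable broadcasting is achievable in Mode~2 if some pmf $P_W$ and auxiliary variables $A_k$ with $(X,Y_k)\leftrightarrow V_k\leftrightarrow A_k$ satisfy
\begin{equation}\label{Eqn:M2}
H(X|A_k,Y_k)<\kappa I(W;U_k)\quad\text{and}\quad I(V_k;A_k|Y_k)<R_k,\quad\forall\,k.
\end{equation}
Conversely, achievability implies that some such $P_W$ and $A_1,\ldots,A_K$ satisfy~\eqref{Eqn:M2} with non-strict inequalities.
\end{theorem}

\subsection{Mixed modes}

Our proofs treat the receivers one at a time. They are linked only by $P_W$ and the main BS's codebook, whose constructions do not depend on the mode. The proofs therefore also cover networks with helpers of both kinds, with~\eqref{Eqn:M1} or~\eqref{Eqn:M2} imposed at each receiver as appropriate.

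\subsection{Other work \& What is simplified}

The ingredients of the code are known. Giving source sequences independent codewords, without explicit binning, is Tuncel's idea~\cite{Tuncel}. Hashing at a relay is due to Cover and Kim~\cite{Kim}, who also showed that compress-and-forward attains the same capacity. Quantising and binning at a helper go back to~\cite{Wyner,AK,WZ}, and were combined with Tuncel's scheme for relay networks in~\cite{YA}. Searching over descriptions without having to recover the right one is familiar from noisy network coding~\cite{NNC}.

Our helper samples with exponential clocks. This is the Gumbel-max trick, used for coding by Li and El~Gamal~\cite{LE}. Reusing the clocks at the decoder, together with random labels, comes from the Poisson matching lemma and Wyner-Ziv code of Li and Anantharam~\cite{LA}. The converses are the standard arguments, as in~\cite{TW,Tuncel,Wyner,AK}, arranged to avoid repetition.

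We know of no published proof of Theorems~\ref{Thm:M1} and~\ref{Thm:M2} besides~\cite{TW}, but two other routes to achievability can be assembled from the literature.
\begin{itemize}
\item One can treat the modes separately, combining Tuncel's code with hashing in Mode~1 and with the Wyner-Ziv code of~\cite{LA} in Mode~2. This takes two schemes, two error analyses and the matching lemma.
\item One can specialise a general network coding theorem, such as that of Lee and Chung~\cite{LC} or its one-shot counterpart by Liu and Li~\cite{LL}. The latter is the closest work to ours. In the notation of Section~\ref{Sec:OneShot}, its main theorem with auxiliaries $(X,W)$ and $(A,M)$ gives the bound~\eqref{Eqn:Bound} with $\alpha+\beta$ multiplied by $1+\ln(B|\set A|)$. Its proof uses the generalised Poisson matching lemma, a rank-based refinement lemma, and an analysis of successive soft decoding through the network.
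\end{itemize}
Our contribution is the direct argument of Section~\ref{Sec:Proof:Lem}. Maximising one score jointly over the source and the description removes these intermediate results, and also the logarithmic factor.

\section{One-Shot Coding with a Helper}\label{Sec:OneShot}

\subsection{Setup and Main Result}

Consider one receiver and one use of an arbitrary source and channel. Let $X$ be the source, $W$ the channel input, $Z$ the receiver's observation, $V$ the helper's observation and $A$ a description of $V$. Fix any joint pmf of the form
\begin{equation}\label{Eqn:Law}
P(x,w,z,v,a)=P(x)\,P(w)\,P(z,v|x,w)\,P(a|v).
\end{equation}
Draw a codebook $C=(C(x))_{x\in\set X}$ iid from $P_W$, independently of $X$. The main BS sends $W=C(X)$, and $(Z,V)$ is then generated by $P(z,v|x,w)$.

\begin{lemma}\label{Lem:Main}
For each integer $B\ge1$ there are a helper map $V\mapsto M\in\{1,\ldots,B\}$ and a decoder $(Z,M)\mapsto\hat X$, determined by $C$ and further independent randomness, such that
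\begin{equation}\label{Eqn:Bound}
\Pr[\hat X\ne X]\le\E\big[\min\{1,\alpha+\beta\}\big].
\end{equation}
The expectation is under~\eqref{Eqn:Law}, and
\begin{equation*}
\alpha:=\frac{P(W)}{P(X,W|A,Z)},\qquad
\beta:=\alpha\,\frac{P(A|V)}{B\,P(A|Z)}.
\end{equation*}
\end{lemma}

\subsection{Discussion: From One Shot to $K$ Receivers}\label{Sec:Blocks}

The term $\alpha$ accounts for wrong source values paired with the helper's actual description. The term $\beta$ accounts for those paired with a different description having the same hash.

To obtain a broadcast code, draw one codeword from $P_W^m$ for each $\b x\in\set X^n$. For each $k$, apply the lemma to this same codebook, with
\begin{equation*}
(X,W,Z,V,B)\leftarrow\big(\b X,\b W,(\b Y_k,\b U_k),\b V_k,B_k\big)
\end{equation*}
and any description $\b A_k$ of $\b V_k$. The form~\eqref{Eqn:Law} holds in both modes.

Suppose that $\alpha\to0$ and $\beta\to0$ in probability for each $k$. By bounded convergence, the sum of the $K$ error probabilities, averaged over the random code, tends to zero. For each $n$, some deterministic realisation of the code does at least as well as this average. \emph{Achievability therefore follows once $\alpha$ and $\beta$ vanish in probability at every receiver.}

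\section{Proof of Lemma~\ref{Lem:Main}}\label{Sec:Proof:Lem}

\subsection{Code Construction}

Give each $a\in\set A$ a \emph{clock} $\tau_a$, exponential with mean one, and a \emph{label} $h(a)$, uniform on $\{1,\ldots,B\}$. These are independent of one another and of $(C,X,Z,V)$.

\subsection{Encoding and Decoding}

The helper selects $A:=\arg\max_a P(a|V)/\tau_a$ and sends $M:=h(A)$. The receiver computes the scores
\begin{equation*}
s(x,a):=\frac{P_{XWA|Z}\big(x,C(x),a\,\big|\,Z\big)}{P_W\big(C(x)\big)}.
\end{equation*}
Among the pairs $(x,a)$ with $h(a)=M$, it finds one that maximises $s(x,a)/\tau_a$, and outputs its first component. Ties are broken by any fixed rule.

\subsection{Error Analysis}

Since $C(X)$ is independent of $X$, the tuple $(X,W,Z,V)$ is distributed as in~\eqref{Eqn:Law}. Condition throughout on a value $(x,w,z,v)$ of positive probability, and write $p(a):=P(a|v)$.

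\emph{The wrong codewords.} For $x'\ne x$, the codeword $C(x')$ still has pmf $P_W$. Hence
\begin{equation}\label{Eqn:Mass}
\sum_{x'\ne x}\E\,s(x',b)=\sum_{x'\ne x}\sum_{w'}P_{XWA|Z}(x',w',b|z)\le P_{A|Z}(b|z),\quad\forall\,b\in\set A.
\end{equation}

\emph{The clocks.} Fix $a$ with $p(a)>0$. Given $\tau_a=t$, and apart from ties of probability zero, the helper selects $a$ exactly when
\begin{equation}\label{Eqn:Win}
\tau_b>t\,p(b)/p(a),\quad\forall\,b\ne a.
\end{equation}
Thus $\Pr[A=a,\ \tau_a\in dt]=e^{-t}\prod_{b\ne a}e^{-tp(b)/p(a)}\,dt=e^{-t/p(a)}\,dt$, which gives
\begin{equation}\label{Eqn:Race}
\Pr[A=a]=p(a)\quad\text{and}\quad\E[\tau_a|A=a]=p(a).
\end{equation}

\emph{The union bound.} Condition further on $A=a$ and $\tau_a=t$. This concerns only the clocks, so the codewords and labels keep their joint law and remain independent of the clocks. By~\eqref{Eqn:Win} and memorylessness, each $\tau_b$ with $b\ne a$ is a nonnegative constant plus a mean-one exponential. In particular, $\Pr[\tau_b\le u]\le u$ for all $u\ge0$.

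The true pair has the constant score $\sigma:=P(x,w,a|z)/P(w)>0$. An error requires a pair $(x',b)$ with $x'\ne x$, $h(b)=h(a)$ and $s(x',b)/\tau_b\ge\sigma/t$. Therefore
\begin{align}
\Pr[\hat X\ne x\,|\,A=a,\tau_a=t]
&\step{a}{\le}\sum_{x'\ne x}\Pr\big[s(x',a)\ge\sigma\big]
+\frac1B\sum_{b\ne a}\sum_{x'\ne x}\Pr\Big[\tau_b\le\frac{t\,s(x',b)}{\sigma}\Big]\notag\\
&\step{b}{\le}\frac1\sigma\sum_{x'\ne x}\E\,s(x',a)
+\frac{t}{B\sigma}\sum_{b\ne a}\sum_{x'\ne x}\E\,s(x',b)\notag\\
&\step{c}{\le}\frac{P(a|z)+t/B}{\sigma}.\label{Eqn:Union}
\end{align}
Notes:
\begin{enumerate}
\item[a.] separate $b=a$ from $b\ne a$, where the labels agree with probability $1/B$;
\item[b.] use Markov's inequality in the first sum, and $\Pr[\tau_b\le u]\le u$, given the codebook, in the second; and
\item[c.] apply~\eqref{Eqn:Mass}, whose right side sums to one over $b$.
\end{enumerate}

By~\eqref{Eqn:Race}, averaging over $t$ replaces $t$ with $p(a)$. The right side of~\eqref{Eqn:Union} then equals $\alpha+\beta$ at $(x,w,z,v,a)$, so the error probability given these five values is at most $\min\{1,\alpha+\beta\}$. Again by~\eqref{Eqn:Race}, the five values have the pmf~\eqref{Eqn:Law}. Averaging over them proves~\eqref{Eqn:Bound}. \hfill$\blacksquare$

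\section{Proof of Theorem~\ref{Thm:M1} --- Converse}\label{Sec:M1:Con}

We begin with an inequality valid in both modes. Take a code whose error probabilities are at most $\epsilon$, and set $\delta:=1/n+\epsilon\log|\set X|$. Let $P_W:=\frac1m\sum_jP_{W_j}$, which does not depend on $k$, and let $(W,U_1,\ldots,U_K)\sim P_WT$. From here on we fix a receiver and omit its index $k$. We have
\begin{equation}\label{Eqn:Con}
H(\b X|\b Y,M)-n\delta
\step{a}{\le}I(\b X;\b U|\b Y,M)
\step{b}{\le}I(\b W;\b U)
\step{c}{\le}n\kappa I(W;U).
\end{equation}
Notes:
\begin{enumerate}
\item[a.] Fano's inequality;
\item[b.] $(\b X,\b Y,M)\leftrightarrow\b W\leftrightarrow\b U$; and
\item[c.] $H(\b U|\b W)=mH(U|W)$ as the channel is memoryless, and $H(\b U)\le mH(U)$ by subadditivity and concavity.
\end{enumerate}

Since $nH(X|Y)\le H(\b X|\b Y,M)+nR$, it follows that
\begin{equation*}
H(X|Y)\le\kappa I(W;U)+R+\delta.
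\end{equation*}
In Mode~1, a receiver that sees $\b V$ can compute $M$ for itself. So~\eqref{Eqn:Con} also applies to the memoryless channel from $W$ to $(U,V)$ with a constant helper message, giving
\begin{equation*}
H(X|Y)\le\kappa I(W;U,V)+\delta=\kappa I(W;U)+\kappa I(W;V|U)+\delta.
\end{equation*}
Let $n\to\infty$ and $\epsilon\to0$ along a subsequence on which $P_W$ converges. By continuity, the limit satisfies the non-strict form of~\eqref{Eqn:M1} at every receiver. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{Thm:M1} --- Achievability}\label{Sec:M1:Ach}

Take $\b A=\b V$ in Section~\ref{Sec:Blocks}. Under~\eqref{Eqn:Law}, $(\b X,\b Y)$ is independent of $(\b W,\b U,\b V)$, and $\b V$ is a function of $\b W$. Hence
\begin{equation*}
\alpha=\frac{P(\b W)}{P(\b X|\b Y)\,P(\b W|\b U,\b V)},\qquad
\beta=\frac{\alpha}{B\,P(\b V|\b U)}=\frac{P(\b W)}{B\,P(\b X|\b Y)\,P(\b W|\b U)}.
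\end{equation*}
Each probability here is a product of $n$ or $\kappa n$ iid factors, and $\frac1n\log B\to R$. The law of large numbers gives, in probability,
\begin{align*}
\tfrac1n\log\alpha&\to H(X|Y)-\kappa I(W;U,V),\\
\tfrac1n\log\beta&\to H(X|Y)-\kappa I(W;U)-R.
\end{align*}
Condition~\eqref{Eqn:M1} says exactly that both limits are negative, so $\alpha$ and $\beta$ vanish in probability. \hfill$\blacksquare$

\begin{remark}
The list-decoding result~\cite[Lem.~3]{TW} now follows. It states that, without helpers, lists of at most $2^{nD_k}$ sequences can contain $\b X$ with probability tending to one if some $P_W$ satisfies
\begin{equation*}
D_k>\max\{H(X|Y_k)-\kappa I(W;U_k),\,0\},\quad\forall\,k,
\end{equation*}
and only if some $P_W$ satisfies the non-strict form.

For sufficiency, append to $W$ an independent symbol $S$ that the channel ignores, with $\kappa H(S)\ge\max_kD_k$. Apply Theorem~\ref{Thm:M1} with $\phi_k(w,s)=s$ and $R_k=D_k$, and let receiver $k$ list its estimates for all values of $M_k$. For necessity, Fano's inequality, given the position of $\b X$ in the list, yields $H(\b X|\b Y_k,\b U_k)\le n(D_k+\delta)$. Steps (b) and (c) of~\eqref{Eqn:Con}, with $M$ constant, then give $H(X|Y_k)\le\kappa I(W;U_k)+D_k+\delta$, and we pass to the limit as before.
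\end{remark}

\section{Proof of Theorem~\ref{Thm:M2} --- Converse}\label{Sec:M2:Con}

Take a code, and define $\delta$ and $P_W$ as in Section~\ref{Sec:M1:Con}. Let $J$ be uniform on $\{1,\ldots,n\}$ and independent of everything else, and set
\begin{equation*}
G_i:=\big(M,X^{i-1},(Y_j)_{j\ne i}\big),\qquad A:=(J,G_J),\qquad (X,Y,V):=(X_J,Y_J,V_J).
\end{equation*}
The triple $(X,Y,V)$ has the source's pmf and is independent of $J$. Each $G_i$ is a function of $V_i$ and of source symbols at times other than $i$, so $(X,Y)\leftrightarrow V\leftrightarrow A$. The chain rule and~\eqref{Eqn:Con} give
\begin{equation}\label{Eqn:Con2a}
nH(X|A,Y)=\sum_{i=1}^nH(X_i|G_i,Y_i)=H(\b X|\b Y,M)\le n\kappa I(W;U)+n\delta.
\end{equation}
For the helper's rate,
\begin{align}
nI(V;A|Y)=\sum_{i=1}^nI(V_i;G_i|Y_i)
&\le\sum_{i=1}^nI(X_i,V_i;G_i,V^{i-1}|Y_i)\notag\\
&\step{a}{=}\sum_{i=1}^nI(X_i,V_i;M|X^{i-1},V^{i-1},\b Y)
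=I(\b X,\b V;M|\b Y)\le nR,\label{Eqn:Con2b}
\end{align}
where (a) holds because $(X_i,Y_i,V_i)$ is independent of the symbols at other times.

To take limits, we bound the alphabet of $A$. The vectors
\begin{equation*}
\big(P_{V|A=a},\ H(X|Y,A=a),\ H(V|Y,A=a)\big),\quad a\in\set A,
\end{equation*}
lie in an affine space of dimension $|\set V|+1$. By Carath\'eodory's theorem, their mean under $P_A$ is a convex combination of at most $|\set V|+2$ of them. Use these weights as the new $P_A$, keeping $P(v|a)$ and $P(x,y|v)$. This preserves the pmf of $(X,Y,V)$, the Markov chain, $H(X|A,Y)$ and $I(V;A|Y)=H(V|Y)-H(V|A,Y)$.

Do this at every receiver. The tuple $(P_W,P_{A_1|V_1},\ldots,P_{A_K|V_K})$ now lies in a fixed compact set. Let $n\to\infty$ and $\epsilon\to0$ along a convergent subsequence. By continuity, \eqref{Eqn:Con2a} and~\eqref{Eqn:Con2b} give the non-strict form of~\eqref{Eqn:M2}. \hfill$\blacksquare$

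\section{Proof of Theorem~\ref{Thm:M2} --- Achievability}\label{Sec:M2:Ach}

Take $P(\b a|\b v)=\prod_iP_{A|V}(a_i|v_i)$ in Section~\ref{Sec:Blocks}. Under~\eqref{Eqn:Law}, $(\b X,\b Y,\b V,\b A)$ is iid and independent of $(\b W,\b U)$. Hence
\begin{equation*}
\alpha=\frac{P(\b W)}{P(\b X|\b A,\b Y)\,P(\b W|\b U)},\qquad
\frac\beta\alpha=\frac{P(\b A|\b V)}{B\,P(\b A|\b Y)}.
\end{equation*}
The law of large numbers gives, in probability,
\begin{align*}
\tfrac1n\log\alpha&\to H(X|A,Y)-\kappa I(W;U),\\
\tfrac1n\log(\beta/\alpha)&\to H(A|Y)-H(A|V)-R=I(V;A|Y)-R,
\end{align*}
where the equality uses $Y\leftrightarrow V\leftrightarrow A$. Condition~\eqref{Eqn:M2} says exactly that both limits are negative, so $\alpha$ and $\beta$ vanish in probability. \hfill$\blacksquare$

\end{document}
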